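\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\vol}{\operatorname{vol}}

\title[Singmaster's problem and prime factors]{Singmaster's problem for integers with a submaximal number of prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B65, 11D45}
\keywords{binomial coefficient, Singmaster's conjecture, auxiliary polynomial, Siegel's lemma}

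\allowdisplaybreaks

\begin{document}

\begin{abstract}
Let $N(t)$ be the number of times an integer $t>1$ appears in Pascal's triangle. Singmaster conjectured that $N(t)$ is bounded. We prove that $N(t)=(\log t)^{o(1)}$ unless the number of distinct prime factors of $t$ is within a constant factor of the largest possible. The best published bound under this hypothesis is $(\log t)^{1-o(1)}$. For integers with at most $(\log t)^{1-\varepsilon}$ distinct prime factors we prove the conjecture outside the outermost $(\log t)^{\varepsilon}$ diagonals of the triangle. The proofs use auxiliary polynomials in many variables.
\end{abstract}

\maketitle

\section{Introduction}

David Singmaster \cite{Sin1971} asked in 1971 how many times an integer $t>1$ can appear in Pascal's triangle. In other words, he asked for the number $N(t)$ of pairs of integers $0\leq m\leq n$ with
\begin{align}\label{eq:main}
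\binom{n}{m}=t,
\end{align}
and he conjectured that $N(t)$ is bounded. There are infinitely many $t$ with $N(t)\geq 6$ \cite{Lin1968,Sin1975}, and the largest known value is $N(3003)=8$.

Singmaster observed that $N(t)\ll\log t$. Abbott, Erd\H{o}s and Hanson \cite{AEH1974} saved a factor of $\log\log t$, and obtained $N(t)\ll_\varepsilon(\log t)^{2/3+\varepsilon}$ on Cram\'er's conjecture. The strongest published bound valid for all $t$ is that of Kane \cite{Kan2004,Kan2007}, namely
\begin{align}\label{eq:kane}
N(t)\ll\frac{\log t\,\log\log\log t}{(\log\log t)^3}.
\end{align}
More is known in parts of the triangle. Two fixed values $2\leq m<m'$ give only finitely many common entries \cite{BST1999}. In the interior, Matom\"aki, Radziwi\l\l, Shao, Tao and Ter\"av\"ainen \cite{MRSTT2022} proved that for large $t$ at most two solutions of \eqref{eq:main} satisfy $\exp((\log n)^{2/3+\varepsilon})\leq m\leq n/2$. Neither result applies when $m$ is a power of $\log n$. For recent work on how often large multiplicities occur, see \cite{LS2026}.

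One may also bound $N(t)$ in terms of the number $\omega(t)$ of distinct prime factors of $t$. Recall that every integer satisfies
\begin{align}\label{eq:max order}
\omega(t)\leq(1+o(1))\frac{\log t}{\log\log t}.
\end{align}
Abbott, Erd\H{o}s and Hanson \cite{AEH1974} showed that $N(t)\ll\omega(t)$ as long as $\omega(t)$ is at most, say, half of this maximal order. We show that saving a large constant in \eqref{eq:max order} is already enough to bound $N(t)$ by an arbitrarily small power of $\log t$.

\begin{theorem}[Small multiplicity below the maximal order]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $t\geq16$ be an integer and let $A$ be a real number with
\begin{align*}
16\leq A\leq\exp\big(\sqrt{\log\log t\,\log\log\log t}\big),\qquad \omega(t)\leq\frac{\log t}{A\log\log t}.
\end{align*}
Then
\begin{align*}
N(t)\leq C(\log t)^{C\log\log A/\log A}.
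\end{align*}
\end{theorem}

Thus $N(t)=(\log t)^{o(1)}$ whenever $\omega(t)=o(\log t/\log\log t)$. If $\omega(t)\leq(\log t)^{1-\varepsilon}$ and $t$ is large, then the largest permitted $A$ gives
\begin{align}\label{eq:subpower}
N(t)\leq\exp\big(O(\sqrt{\log\log t\,\log\log\log t})\big).
\end{align}
For these $t$ we also obtain the bound Singmaster predicted, provided $m$ is at least a small power of $\log t$.

\begin{theorem}[Bounded multiplicity away from the edge]\label{thm:bounded}
Let $0<\varepsilon<1$, and let $t>1$ be an integer with $\omega(t)\leq(\log t)^{1-\varepsilon}$. Then \eqref{eq:main} has $O_\varepsilon(1)$ solutions with $(\log t)^\varepsilon\leq m\leq n/2$.
\end{theorem}

\begin{remark}
These results fall short of the full conjecture. In particular, we do not improve on \eqref{eq:kane} for integers with $\omega(t)$ close to the upper bound \eqref{eq:max order}. We discuss the obstacle in Section \ref{sec:future}.
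\end{remark}

\begin{remark}
The hypotheses on $\omega(t)$ serve only to ensure that much of $t$ consists of large prime powers. For Theorem \ref{thm:main} it suffices that the prime powers $p^v\,\|\,t$ with $p^v\geq(\log t)^{A/2}$ have product at least $\sqrt t$. For Theorem \ref{thm:bounded} it suffices that the same is true of those with $p^v\geq\exp((\log t)^\varepsilon)$. All our constants are effective.
\end{remark}

We now sketch the proofs, suppressing some details. Suppose that \eqref{eq:main} has solutions $(n_1,m_1),\ldots,(n_K,m_K)$ with every $m_a$ of size about $M$, so that $n_a\approx t^{1/M}$. A prime power $p^v\,\|\,t$ divides one of $n_a,n_a-1,\ldots,n_a-m_a+1$. The large integer point $\bn=(n_1,\ldots,n_K)$ is therefore congruent modulo $p^v$ to a small integer point $\bj(p)$. We discard the small prime powers and study the number $r(s)$ of independent conditions that the remaining points $\bj(p)$ impose on polynomials of degree $s$. Two facts about $r(s)$ turn out to be incompatible.

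The first is that a small share of the primes already accounts for half of the conditions. Take a set $X$ of primes contributing a proportion a little more than $s/M$ of $\log t$. If a polynomial $F$ with small integer coefficients vanishes at $\bj(p)$ for all $p\in X$, then $F(\bn)$ is divisible by an integer larger than its absolute value, and so is zero. Reducing modulo the other prime powers, we find that $F$ vanishes at every $\bj(p)$. Siegel's lemma turns this into a comparison of ranks.

The second fact is that ranks nearly add up over groups of points that are well separated in $\mathbb{R}^K$, at the price of multiplying the degree by a constant. Here it is essential that the points $\bj(p)$ have small integer coordinates. If there are $R$ such groups, the two facts show that $r(s)$ grows by a factor $R/4$ each time $s$ grows by a constant factor. This cannot continue for long, since $r(s)\leq\omega(t)$.

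It remains to find the groups. For Theorem \ref{thm:main} we take the $m_a$ close together. The primes with $j_a(p)-j_b(p)=c$ divide $n_a-n_b-c$, so they contribute a proportion at most about $1/M$ of $\log t$. On average over $a$, $b$ and small $c$ this is barely more than the Cauchy--Schwarz inequality demands. It follows that the centered vectors $\bj(p)$ are nearly orthogonal for most pairs of primes, and we obtain the groups by clustering around random centers. For Theorem \ref{thm:bounded} the number of coordinates is bounded, and we use a convexity argument instead.

Several ingredients have a history. Passing between congruences and equations by means of polynomials with small coefficients is the basis of work on small roots of polynomial congruences by Konyagin and Steger \cite{KS1994} and Coppersmith \cite{Cop1997}. Cohn and Heninger \cite{CH2013} give a version in many variables. Playing the integrality of a determinant against real approximations is in the spirit of Bombieri and Pila \cite{BP1989}. Our second moment argument is a variant of the one behind Johnson's bound \cite{Joh1962}, and clustering around random centers is a standard device in metric geometry (see e.g.\ \cite{CKR2005}). No result of these papers is assumed below.

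The paper is organized as follows. Section \ref{sec:notation} fixes notation. In Section \ref{sec:reduction} we deduce the theorems from Propositions \ref{prop:short} and \ref{prop:bounded}, and state the key Proposition \ref{prop:key}, which is proved in Section \ref{sec:aux}. Section \ref{sec:orth} establishes the near orthogonality. Sections \ref{sec:short} and \ref{sec:bounded} contain the proofs of Propositions \ref{prop:short} and \ref{prop:bounded}, and Section \ref{sec:future} lists some open questions.

\section{Notation}\label{sec:notation}

We write $f\ll g$, $g\gg f$ or $f=O(g)$ if $|f|\leq Cg$ for a constant $C$. Such constants are absolute unless we add a subscript or say otherwise. Throughout,
\begin{align*}
L:=\log t,\qquad \cL:=\log L,
\end{align*}
and $t$ is assumed to be sufficiently large. The degree of a polynomial is its total degree, and $\|F\|$ is the sum of the absolute values of the coefficients of $F$.

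A \emph{solution} is a pair $(n,m)$ satisfying \eqref{eq:main} with $1\leq m\leq n/2$. Distinct solutions have distinct values of $m$, and $N(t)$ is at most twice the number of solutions. From $(n/m)^m\leq t\leq n^m$ we see that every solution satisfies
\begin{align}\label{eq:sizes}
m\leq2L,\qquad \frac Lm\leq\log n\leq\frac Lm+2\cL.
\end{align}

The letters $p,p'$ always denote prime factors of $t$. We let $q_p$ be the exact power of $p$ dividing $t$, and put
\begin{align*}
\mu(p):=\frac{\log q_p}{L}.
\end{align*}
Then $\mu$ is a probability measure on the prime factors of $t$, and $\mathbb{E}$ denotes expectation with respect to $\mu$. We often use the bounds $\mu(p)\geq1/(2L)$ and $\omega(t)\leq2L$.

Given a real number $Y\geq30$, we set
\begin{align*}
\cP:=\{p:q_p\geq L^Y\},
\end{align*}
and we say that $t$ is \emph{$Y$-heavy} if $\mu(\cP)\geq1/2$. The points $\bn$ and $\bj(p)$ and the number $\lambda$ are introduced in \eqref{eq:points}, separation is defined in \eqref{eq:separated}, and the rank $r(X,s)$ is defined at the start of Section \ref{sec:aux}.

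\section{Reduction to Propositions \ref{prop:short} and \ref{prop:bounded}}\label{sec:reduction}

We deduce Theorem \ref{thm:main} from a bound for solutions whose values of $m$ are close together.

\begin{proposition}[Few solutions in a short range]\label{prop:short}
Let $H$ be an integer exceeding a sufficiently large absolute constant, and put $B:=\lceil L^{16/H}\rceil$. Assume that $t$ is $Y$-heavy and that
\begin{align}\label{eq:H condition}
(12H^2)^H\leq\min(B,Y/5).
\end{align}
Then, for every $x>0$, fewer than $B^2$ solutions satisfy $(1-1/B)x\leq m\leq x$.
\end{proposition}

Condition \eqref{eq:H condition} implies $e^H\leq L^{16/H}$. Hence it forces $t$ to be large, and it gives
\begin{align}\label{eq:B large}
H\leq4\sqrt{\cL},\qquad \log B\geq4\sqrt{\cL}.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:short}]
Since $N(t)\leq4L$, we may assume that $A$ exceeds any given absolute constant. Put $Y=A/2$. The primes outside $\cP$ have measure at most $\omega(t)Y\cL/L\leq1/2$, so $t$ is $Y$-heavy. Take
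\begin{align*}
H=\left\lfloor\frac{\log A}{3\log\log A}\right\rfloor.
\end{align*}
Then $(12H^2)^H\leq(\log A)^{2H}\leq A^{2/3}\leq Y/5$. The upper bound on $A$ gives
\begin{align*}
H\log A\leq\frac{(\log A)^2}{\log\log A}\leq2\cL,
\end{align*}
so $A\leq B$, and \eqref{eq:H condition} holds. We cover $[1,2L]$ by $O(B\cL)$ intervals of the form $[(1-1/B)x,x]$. Proposition \ref{prop:short} and \eqref{eq:B large} then yield $N(t)\ll B^3\cL\ll B^4\ll L^{64/H}$.
\end{proof}

The corresponding statement for Theorem \ref{thm:bounded} is the following.

\begin{proposition}[Boundedly many solutions for very heavy integers]\label{prop:bounded}
Let $0<\varepsilon\leq1/2$, let $t$ be sufficiently large in terms of $\varepsilon$, and assume that $t$ is $L^{\varepsilon/2}$-heavy. Then there are $O_\varepsilon(1)$ solutions with $m\geq L^\varepsilon$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:bounded} assuming Proposition \ref{prop:bounded}]
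We may assume that $t$ is large in terms of $\varepsilon$, and, by decreasing $\varepsilon$, that $\varepsilon\leq1/2$. With $Y=L^{\varepsilon/2}$, the primes outside $\cP$ have measure at most $\omega(t)Y\cL/L\leq\cL L^{-\varepsilon/2}\leq1/2$.
\end{proof}

Both propositions depend on the residues of $n$ modulo the prime powers $q_p$. The following fact is classical.

\begin{lemma}[Solutions have small residues]\label{lem:residues}
For every solution $(n,m)$ and every $p\mid t$ there is an integer $0\leq j<m$ with $q_p\mid n-j$.
\end{lemma}
\begin{proof}
Let $N_i$ be the number of multiples of $p^i$ among $n,n-1,\ldots,n-m+1$, and let $v$ be the largest $i$ with $N_i>0$. The exponent of $p$ in $\binom nm$ is $\sum_{i\geq1}(N_i-\lfloor m/p^i\rfloor)$. Each term is $0$ or $1$, and the terms with $i>v$ vanish. Hence $q_p\mid p^v$.
\end{proof}

Given a list of distinct solutions $(n_1,m_1),\ldots,(n_K,m_K)$, we choose integers $0\leq j_a(p)<m_a$ as in Lemma \ref{lem:residues} and write
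\begin{align}\label{eq:points}
\begin{split}
\bn&:=(n_1,\ldots,n_K),\qquad \lambda:=\max_a\log n_a,\\
\bj(p)&:=(j_1(p),\ldots,j_K(p)).
\end{split}
\end{align}
The choice of $j_a(p)$ is made once and for all for each solution. We have
\begin{align}\label{eq:congruence}
\bj(p)\in[0,2L]^K,\qquad \bn\equiv\bj(p)\pmod{q_p}.
\end{align}

\begin{lemma}[Residues do not concentrate]\label{lem:spread}
Let $t$ be $Y$-heavy. Then every solution satisfies $n\geq L^Y$ and $L/m\geq(Y-2)\cL$. Moreover, for any list of distinct solutions, any $a\neq b$ and any integer $c$,
\begin{align*}
\mu\{p:j_a(p)=c\}\leq\frac\lambda L,\qquad \mu\{p:j_a(p)-j_b(p)=c\}\leq\frac\lambda L.
\end{align*}
\end{lemma}
\begin{proof}
Lemma \ref{lem:residues}, applied with any $p\in\cP$, gives $n\geq L^Y$. The bound for $L/m$ then follows from \eqref{eq:sizes}.

Next we show that $|n_a-n_b|>2L$. We may suppose that $m_a<m_b$. Since $m_a+1\leq n_b/2$,
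\begin{align*}
\binom{n_a}{m_a}=t\geq\binom{n_b}{m_a+1}=\frac{n_b-m_a}{m_a+1}\binom{n_b}{m_a}\geq e\binom{n_b}{m_a}.
\end{align*}
Thus $n_a>n_b$ and
\begin{align*}
e\leq\prod_{0\leq i<m_a}\left(1+\frac{n_a-n_b}{n_b-i}\right)\leq\exp\left(\frac{2m_a(n_a-n_b)}{n_b}\right),
\end{align*}
so that $n_a-n_b\geq n_b/(2m_a)>2L$.

The first set in the lemma is empty unless $0\leq c\leq2L$, and the second is empty unless $|c|\leq2L$. In these cases $n_a-c$ and $n_a-n_b-c$, respectively, are nonzero integers of absolute value at most $e^\lambda$. By \eqref{eq:congruence}, each is divisible by the product of the $q_p$ over the corresponding set.
\end{proof}

Let $d\geq1$ be an integer. We say that nonempty sets $X_1,\ldots,X_R\subseteq\cP$ are \emph{separated in degree $d$} if there are polynomials $E_1,\ldots,E_R\in\mathbb{R}[x_1,\ldots,x_K]$ of degree at most $d$ such that
\begin{align}\label{eq:separated}
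E_i(\bj(p))\neq0,\qquad |E_{i'}(\bj(p))|\leq L^{-1}|E_i(\bj(p))|\qquad(p\in X_i,\ i'\neq i).
\end{align}
Such sets are necessarily disjoint. The coefficients of the $E_i$ are unrestricted. We prove Propositions \ref{prop:short} and \ref{prop:bounded} by constructing separated sets which violate the next result.

\begin{proposition}[No large separated family]\label{prop:key}
Let $t$ be $Y$-heavy, and fix a list of distinct solutions. Suppose that $X_1,\ldots,X_R\subseteq\cP$ are separated in degree $d$ and that $\mu(X_i)\geq\beta$ for every $i$. If $h\geq1$ is an integer with
\begin{align*}
(6d)^h\leq\min\left(\frac Y5,\frac{\beta L}{2\lambda}\right),
\end{align*}
then $(R/4)^h\leq2L$.
\end{proposition}

\section{Auxiliary polynomials, and the proof of Proposition \ref{prop:key}}\label{sec:aux}

In this section $t$ is $Y$-heavy and a list of $K$ distinct solutions is fixed. For $X\subseteq\cP$ and an integer $s\geq1$, let $r(X,s)$ be the rank of the matrix $(f(\bj(p)))$, where $p$ runs over $X$ and $f$ runs over the monomials of degree at most $s$ in $K$ variables. The entries are integers, so the rank is the same over $\mathbb{Q}$ and over $\mathbb{R}$. For nonempty $X$ we have
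\begin{align}\label{eq:trivial rank}
1\leq r(X,s)\leq|X|\leq2L.
\end{align}

We begin by using $\bn$ to carry equations from one set of primes to another.

\begin{lemma}[Transfer of small equations]\label{lem:transfer}
Let $1\leq s\leq Y/5$, and let $X\subseteq\cP$ satisfy $\mu(X)\geq2s\lambda/L$. Let $F\in\mathbb{Z}[x_1,\ldots,x_K]$ have degree at most $s$ and $\|F\|\leq(2L)^{s+2}$. If $F(\bj(p))=0$ for all $p\in X$, then $F(\bn)=0$, and $F(\bj(p))=0$ for all $p\in\cP$.
\end{lemma}
\begin{proof}
Since $L>16$, Lemma \ref{lem:spread} gives
\begin{align}\label{eq:chain}
(2L)^{2s+2}<L^{5s}\leq L^Y\leq e^\lambda.
\end{align}
By \eqref{eq:congruence}, the integer $F(\bn)$ is divisible by $\prod_{p\in X}q_p=e^{\mu(X)L}\geq e^{2s\lambda}$. But $|F(\bn)|\leq\|F\|e^{s\lambda}<e^{2s\lambda}$, so $F(\bn)=0$.

Now let $p\in\cP$. Another application of \eqref{eq:congruence} shows that $q_p$ divides $F(\bj(p))$. As $|F(\bj(p))|\leq(2L)^{2s+2}<L^Y\leq q_p$, this value is zero too.
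\end{proof}

\begin{lemma}[Small sets carry half the rank]\label{lem:half}
Let $1\leq s\leq Y/5$, and let $X\subseteq\cP$ satisfy $\mu(X)\geq2s\lambda/L$. Then $r(X,s)\geq\frac12r(\cP,s)$.
\end{lemma}
\begin{proof}
Write $r=r(X,s)$, and suppose that $r(\cP,s)\geq2r$. Then $2r\leq2L$, and there are monomials $f_1,\ldots,f_{2r}$ of degree at most $s$ whose columns are linearly independent on $\cP$. Choose $r$ primes of $X$ whose rows span all the rows indexed by $X$.

We use the pigeonhole argument of Siegel's lemma. Put $V=2r\lfloor(2L)^s\rfloor$. There are $(V+1)^{2r}$ polynomials $\sum_ic_if_i$ with integer coefficients $0\leq c_i\leq V$. At each of the $r$ chosen points $\bj(p)$ they take integer values in $[0,V^2]$. Since $(V+1)^{2r}>(V^2+1)^r$, two of them agree at all these points. Their difference $F$ is a nonzero combination of the $f_i$ which vanishes at $\bj(p)$ for every $p\in X$, and
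\begin{align*}
\|F\|\leq2rV\leq(2L)^{s+2}.
\end{align*}
By Lemma \ref{lem:transfer}, $F(\bj(p))=0$ for every $p\in\cP$. This contradicts the choice of the $f_i$.
\end{proof}

The polynomials $E_i$ in \eqref{eq:separated} isolate the sets $X_i$ only approximately. This is good enough, because a nonsingular integer matrix with small entries cannot have many tiny singular values.

\begin{lemma}[Ranks of separated sets nearly add]\label{lem:add}
If $X_1,\ldots,X_R\subseteq\cP$ are separated in degree $d$, then for every integer $s\geq1$
\begin{align*}
r(\cP,6ds)\geq\frac12\sum_{i=1}^Rr(X_i,s).
\end{align*}
\end{lemma}
\begin{proof}
Write $r_i=r(X_i,s)$ and $G=(2L)^{s+1}$. Choose a set $X_i'\subseteq X_i$ of $r_i$ primes and a set $\mathcal{F}_i$ of $r_i$ monomials of degree at most $s$ such that
\begin{align*}
T_i=(f(\bj(p)))_{p\in X_i',\,f\in\mathcal{F}_i}
\end{align*}
is nonsingular. All singular values of $T_i$ are at most $r_i(2L)^s\leq G$, and their product is $|\det T_i|\geq1$. At least $r_i/2$ of them are therefore at least $1/G$. Let $T$ be the block diagonal matrix with blocks $T_1,\ldots,T_R$. Then there is a real subspace of dimension at least $\frac12\sum_ir_i$ on which $|Tv|\geq|v|/G$, where $|\cdot|$ is the Euclidean norm.

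Define a matrix $T'$ of the same shape as $T$. Its entry in the row of $p\in X_i'$ and the column of $f\in\mathcal{F}_{i'}$ is
\begin{align*}
f(\bj(p))\left(\frac{E_{i'}(\bj(p))}{E_i(\bj(p))}\right)^{5s}.
\end{align*}
The diagonal blocks of $T'$ are the $T_i$. By \eqref{eq:separated}, its other entries have absolute value at most $(2L)^sL^{-5s}$. There are at most $2L$ rows and columns, so the operator norm of $T'-T$ is at most $GL^{-5s}<1/G$. Hence $T'$ is injective on the subspace above, and its rank is at least $\frac12\sum_ir_i$.

On the other hand, after rescaling the rows, the columns of $T'$ consist of values of the polynomials $fE_{i'}^{5s}$. These have degree at most $s+5sd\leq6ds$, so the rank of $T'$ is at most $r(\cP,6ds)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $s=(6d)^l$ with $0\leq l<h$. Lemma \ref{lem:half} applies to every $X_i$, and so Lemma \ref{lem:add} gives $r(\cP,6ds)\geq(R/4)\,r(\cP,s)$. Iterating and using \eqref{eq:trivial rank}, we obtain $(R/4)^h\leq r(\cP,(6d)^h)\leq2L$.
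\end{proof}

\section{Near orthogonality of the residues}\label{sec:orth}

In this section and the next we assume the hypotheses of Proposition \ref{prop:short}, and suppose that its conclusion fails. We then have a list of exactly $K=B^2$ distinct solutions with
\begin{align*}
(1-1/B)M\leq m_a\leq M,\qquad M:=\max_am_a.
\end{align*}
The $m_a$ are distinct, so $M\geq B^2$. Define
\begin{align*}
\theta:=\frac1B+\frac{M\cL}{L}.
\end{align*}
Lemma \ref{lem:spread} shows that $\theta\leq1/2$, and \eqref{eq:sizes} gives
\begin{align}\label{eq:tight}
\frac\lambda L\leq\frac{1+2\theta}{M}\leq\frac2M.
\end{align}
It matters that the first constant in \eqref{eq:tight} is close to $1$. We center and rescale the residues by setting
\begin{align*}
\xi_a(p):=\frac{2j_a(p)+1-M}{M}\in[-1,1].
\end{align*}

\begin{lemma}[Cancellation in sums of residues]\label{lem:variance}
For all $w_1,\ldots,w_K\in[-1,1]$ we have
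\begin{align*}
\mathbb{E}\bigg(\sum_{a=1}^Kw_a\xi_a\bigg)^2\leq80\theta K^2.
\end{align*}
\end{lemma}
\begin{proof}
The vector $(w_a)$ is a difference of two convex combinations of vectors in $\{0,1\}^K$. By the triangle inequality in $L^2(\mu)$, it is enough to prove that
\begin{align}\label{eq:subset}
\mathbb{E}\bigg(\sum_{a\in I}\xi_a\bigg)^2\leq20\theta K^2
\end{align}
for every $I\subseteq\{1,\ldots,K\}$.

Put $W=\lceil M/B\rceil\leq2M/B$ and $M'=M+W-1\leq2M$. For a given $p$ and an integer $0\leq x<M'$, let $g(x)$ be the number of $a\in I$ with $j_a\leq x<j_a+W$. Then
\begin{align*}
\sum_xg(x)=|I|W,\qquad \sum_x\left(x-\frac{M'-1}2\right)g(x)=\frac{WM}2\sum_{a\in I}\xi_a.
\end{align*}
Define
\begin{align*}
V:=\sum_x\left(g(x)-\frac{|I|W}{M'}\right)^2=\sum_{a,b\in I}\max(W-|j_a-j_b|,0)-\frac{|I|^2W^2}{M'}.
\end{align*}
The numbers $x-(M'-1)/2$ have sum zero, and the sum of their squares is at most $M'^3/12\leq M^3$. The Cauchy--Schwarz inequality therefore gives
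\begin{align}\label{eq:CS}
\bigg(\sum_{a\in I}\xi_a\bigg)^2\leq\frac{4MV}{W^2}.
\end{align}

Now we average over $p$. We have $\sum_{c\in\mathbb{Z}}\max(W-|c|,0)=W^2$. By Lemma \ref{lem:spread} and \eqref{eq:tight}, each term with $a\neq b$ in the formula for $V$ has expectation at most $(1+2\theta)W^2/M$. Also $1/M'\geq(1-W/M)/M\geq(1-2\theta)/M$. Hence
\begin{align*}
\mathbb{E}V\leq KW+\frac{4\theta K^2W^2}{M}.
\end{align*}
By \eqref{eq:CS}, the left side of \eqref{eq:subset} is at most $4KB+16\theta K^2$. Finally, $KB=K^2/B\leq\theta K^2$.
\end{proof}

We measure the correlation between two primes by
\begin{align*}
\kappa(p,p'):=\frac1K\sum_{a=1}^K\xi_a(p)\xi_a(p')\in[-1,1].
\end{align*}

\begin{lemma}[Correlations between primes]\label{lem:kernel}
The following are true\textup{:}
\begin{enumerate}
\item $\sum_{p\in\cP}\mu(p)\kappa(p,p)\geq1/2000$,
\item $\sum_{p'\mid t}\mu(p')\kappa(p,p')^2\leq160/B$ for every $p\mid t$.
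\end{enumerate}
\end{lemma}
\begin{proof}
The inequality $|\xi_a|\leq1/20$ allows at most $M/20+1\leq M/10$ values of $j_a$. By Lemma \ref{lem:spread} and \eqref{eq:tight} it holds on a set of measure at most $1/5$. Thus $\sum_{p\in\cP}\mu(p)\xi_a(p)^2\geq(\frac12-\frac15)/400$ for each $a$, which proves (1).

Lemma \ref{lem:variance}, with $w_a=\xi_a(p)$, bounds the sum in (2) by $80\theta$. It remains to show that $\theta\leq2/B$. Consider the symmetric matrix
\begin{align*}
\Big(\sqrt{\mu(p)\mu(p')}\,\kappa(p,p')\Big)_{p,p'\in\cP}.
\end{align*}
Its rank is at most $r(\cP,1)$, its trace is at least $1/2000$, and the sum of the squares of its entries is at most $80\theta$. Applying Cauchy--Schwarz to its nonzero eigenvalues, as in \cite{Alo2009}, we find that $r(\cP,1)\gg1/\theta$.

For an upper bound, let $X$ be a minimal subset of $\cP$ with $\mu(X)\geq2\lambda/L$. Such a set exists, because $2\lambda/L\leq4/M\leq\mu(\cP)$. Each prime in $\cP$ has measure at least $Y\cL/L$, and $\lambda\geq Y\cL$. Therefore
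\begin{align*}
|X|\leq\frac{2\lambda}{Y\cL}+1\leq\frac{3\lambda}{Y\cL}\leq\frac{6L}{YM\cL}.
\end{align*}
Lemma \ref{lem:half} gives $r(\cP,1)\leq2|X|$, and comparing the two bounds yields $M\cL/L\ll\theta/Y$. By \eqref{eq:H condition}, $Y$ is as large as we please. So $M\cL/L\leq\theta/2$, which is to say that $\theta\leq2/B$.
\end{proof}

\section{Proof of Proposition \ref{prop:short}}\label{sec:short}

We keep the setting of Section \ref{sec:orth}, and construct a separated family that is too large for Proposition \ref{prop:key}. Put $\beta:=B^{-1/4}$, and for $0\leq i\leq H$ define
\begin{align*}
\tau_i:=B^{-\frac18-\frac{i}{8H}},\qquad \rho_i(p):=\mu\{p':|\kappa(p,p')|\geq\tau_i\}.
\end{align*}
By Lemma \ref{lem:kernel}(2) and Chebyshev's inequality, every $p\mid t$ satisfies
\begin{align}\label{eq:rho small}
\rho_0(p)\leq\rho_1(p)\leq\cdots\leq\rho_H(p)\leq160B^{-1/2}\leq\beta.
\end{align}

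\begin{lemma}[Clusters with a margin]\label{lem:clusters}
There exist integers $0\leq i<H$ and $1\leq Z\leq2L$, and prime factors $c_1,\ldots,c_Z$ of $t$, such that the disjoint sets
\begin{align*}
\mathcal{C}_l:=\{p\in\cP:|\kappa(p,c_l)|\geq\tau_i,\ |\kappa(p,c_{l'})|<\tau_{i+1}\text{ for all }l'\neq l\}
\end{align*}
have total measure at least $B^{-1/8}$.
\end{lemma}
\begin{proof}
Let $\cG$ be the set of $p\in\cP$ with $\kappa(p,p)\geq1/4000$. Lemma \ref{lem:kernel}(1) gives $\mu(\cG)\geq1/4000$. For $p\in\cG$ we have $\kappa(p,p)\geq\tau_0$, so $\rho_0(p)\geq\mu(p)\geq1/(2L)$. As $\rho_H(p)\leq1$, there is an $i<H$ with
\begin{align}\label{eq:slow growth}
\rho_{i+1}(p)\leq(2L)^{1/H}\rho_i(p)\leq2B^{1/16}\rho_i(p).
\end{align}
There is also a power of two $2\leq Z\leq2L$ with
\begin{align}\label{eq:dyadic}
\frac1{2Z}<\rho_{i+1}(p)\leq\frac1Z.
\end{align}
By \eqref{eq:B large} there are $O(\cL^2)$ possible pairs $(i,Z)$. We fix one for which \eqref{eq:slow growth} and \eqref{eq:dyadic} hold on a set $\cG'\subseteq\cG$ with $\mu(\cG')\gg\cL^{-2}$.

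Choose $c_1,\ldots,c_Z$ independently at random according to $\mu$. A given $p\in\cG'$ lies in one of the sets $\mathcal{C}_l$ with probability
\begin{align*}
Z\rho_i(p)\big(1-\rho_{i+1}(p)\big)^{Z-1}\geq\frac{1}{4eB^{1/16}}.
\end{align*}
Some choice therefore has $\sum_l\mu(\mathcal{C}_l)\gg B^{-1/16}\cL^{-2}$. In view of \eqref{eq:B large}, this total is at least $B^{-1/8}$.
\end{proof}

Since $\kappa$ is symmetric, \eqref{eq:rho small} gives $\mu(\mathcal{C}_l)\leq\rho_i(c_l)\leq\beta$. We may thus collect the indices greedily into disjoint sets $I_1,\ldots,I_R$ so that each union $X_g:=\bigcup_{l\in I_g}\mathcal{C}_l$ has measure between $\beta$ and $2\beta$, while the unused clusters have total measure less than $\beta$. Then
\begin{align*}
R\geq\frac{B^{-1/8}-\beta}{2\beta}\geq4B^{1/10}.
\end{align*}

Let $d:=2H^2$, and define
\begin{align*}
E_g(x_1,\ldots,x_K):=\sum_{l\in I_g}\bigg(\frac1K\sum_{a=1}^K\frac{2x_a+1-M}{M}\,\xi_a(c_l)\bigg)^d,
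\end{align*}
so that $E_g(\bj(p))=\sum_{l\in I_g}\kappa(p,c_l)^d$. Since $d$ is even, for $p\in X_g$ and $g'\neq g$ we have $E_g(\bj(p))\geq\tau_i^d$ and $0\leq E_{g'}(\bj(p))\leq Z\tau_{i+1}^d$. Moreover,
\begin{align*}
Z(\tau_{i+1}/\tau_i)^d\leq2LB^{-H/4}\leq2L^{-3}\leq L^{-1}.
\end{align*}
Hence $X_1,\ldots,X_R$ are separated in degree $d$.

By \eqref{eq:tight} we have $\beta L/(2\lambda)\geq B^{-1/4}M/4\geq B$. Condition \eqref{eq:H condition} therefore allows us to apply Proposition \ref{prop:key} with $h=H$. We obtain
\begin{align*}
L^{8/5}\leq B^{H/10}\leq(R/4)^H\leq2L,
\end{align*}
which is false for large $t$. This proves Proposition \ref{prop:short}.

\section{Proof of Proposition \ref{prop:bounded}}\label{sec:bounded}

We assume the hypotheses of Proposition \ref{prop:bounded}, and allow implied constants in this section to depend on $\varepsilon$. Set
\begin{align*}
\sigma:=\frac{\varepsilon^2}{60},\qquad d_0:=\left\lceil\frac2\sigma\right\rceil,\qquad k:=\big\lceil4(6d_0)^{8/\varepsilon}\big\rceil,
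\end{align*}
and put $Y:=L^{\varepsilon/2}$ and $\beta:=L^{-\varepsilon/2}$. We suppose that more than $2k\cdot201^k$ solutions have $m\geq L^\varepsilon$, and derive a contradiction. Only these solutions are used below. For any list of them \eqref{eq:sizes} gives $\lambda\leq2L^{1-\varepsilon}$. Consequently, the condition on $h$ in Proposition \ref{prop:key} holds whenever
\begin{align}\label{eq:budget}
(6d)^h\leq L^{\varepsilon/3}.
\end{align}

\begin{lemma}[Solutions in general position]\label{lem:general position}
There is a list of $k$ distinct solutions such that
\begin{align*}
\mu\{p\in\cP:\bj(p)\in\Pi\}<\beta
\end{align*}
for every affine hyperplane $\Pi\subset\mathbb{R}^k$.
\end{lemma}
\begin{proof}
Suppose that some list of $k$ solutions fails the conclusion, and let $X$ be the set of $p\in\cP$ with $\bj(p)$ in an offending hyperplane. The matrix with rows $(1,\bj(p))$, $p\in X$, has rank at most $k$. Cramer's rule supplies a nonzero integer polynomial $F$ of degree at most one which vanishes at these points, with
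\begin{align*}
\|F\|\leq(k+1)!\,(2L)^k\leq(2L)^{k+2}.
\end{align*}
Since $\mu(X)\geq\beta\geq2k\lambda/L$, Lemma \ref{lem:transfer} with $s=k$ gives
\begin{align}\label{eq:linear relation}
F(\bn)=0,\qquad F(\bj(p))=0\quad(p\in\cP).
\end{align}
It suffices to find a list for which \eqref{eq:linear relation} is impossible. Sort the solutions according to the interval $(M/2,M]$ containing $m$, where $M$ is a power of two.

Suppose first that at least $2k$ intervals are occupied. We can then choose $k$ solutions with $m_{a+1}\geq2m_a$. By \eqref{eq:sizes} we have $\log n_a\geq2\log n_{a+1}-4\cL$. Lemma \ref{lem:spread} now shows that each of the numbers $n_1,\ldots,n_k,1$ is at least $L^{Y-4}$ times the next. As $\|F\|<L^{Y-4}$, we cannot have $F(\bn)=0$.

Otherwise one interval $(M/2,M]$ contains more than $201^k$ solutions. By \eqref{eq:sizes} and Lemma \ref{lem:spread} they satisfy $\log n\leq2L/M+2\cL\leq3L/M$. For any two of them, the same lemma gives
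\begin{align*}
\mu\left\{p:|j_a(p)-j_b(p)|\leq\frac M{100}\right\}\leq\left(\frac M{50}+1\right)\frac3M<\frac12\leq\mu(\cP).
\end{align*}
Regard the $j_a$ as real functions on $\cP$, with the supremum norm. They have norm at most $M$, and their mutual distances exceed $M/100$. If their span has dimension $D$, then comparing volumes of balls in this span shows that there are at most $201^D$ of them. Thus $D\geq k+1$. We can therefore choose $k$ of these functions which, together with the constant function, are linearly independent on $\cP$. For this list the second half of \eqref{eq:linear relation} is impossible.
\end{proof}

Fix a list as in Lemma \ref{lem:general position}. For $S\subseteq\mathbb{R}^k$ write
\begin{align*}
\nu(S):=\mu\{p\in\cP:\bj(p)\in S\}.
\end{align*}
Separation in degree $d$ is unaffected by a real affine change of coordinates. We use this freedom to make Lemma \ref{lem:general position} quantitative.

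\begin{lemma}[Choice of coordinates]\label{lem:coordinates}
There are a constant $w=w(\varepsilon)>0$ and affine coordinates on $\mathbb{R}^k$ with the following properties. The closed unit ball has measure $\delta\geq L^{-\varepsilon/10}$, and for every affine hyperplane, the points of this ball within distance $w$ of the hyperplane have measure at most $\delta/4$.
\end{lemma}
\begin{proof}
Put $\gamma=\varepsilon/(20k)$, and call a closed solid ellipsoid $\cE$ admissible if $\nu(\cE)\geq\beta$. By Lemma \ref{lem:general position}, an admissible ellipsoid contains $k+1$ affinely independent integer points, so its volume is at least $1/k!$. We may therefore choose an admissible $\cE$ for which $\nu(\cE)\vol(\cE)^{-\gamma}$ is at least half its supremum. There is a ball of volume $O(L^k)$ containing $[0,2L]^k$, and its measure is at least $1/2$. Comparison with this ball gives
\begin{align*}
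\delta:=\nu(\cE)\gg L^{-k\gamma}\vol(\cE)^\gamma\gg L^{-\varepsilon/20}.
\end{align*}
In particular $\delta\geq L^{-\varepsilon/10}\geq4\beta$.

Take coordinates in which $\cE$ is the unit ball, and define $w$ by $(2^kw)^\gamma=1/8$. The points of $\cE$ within distance $w$ of a hyperplane lie in an ellipsoid $\cE'$ with semiaxes $2,\ldots,2,2w$, whose volume is $2^kw$ times that of $\cE$. If $\cE'$ is admissible, the choice of $\cE$ gives $\nu(\cE')\leq2(2^kw)^\gamma\delta=\delta/4$. If not, then $\nu(\cE')<\beta\leq\delta/4$.
\end{proof}

We work in these coordinates from now on. Divide $\mathbb{R}^k$ into a grid of half-open cubes of side $\eta:=L^{-\sigma}$. A \emph{cell} is an intersection of such a cube with the unit ball which has positive measure. There are at most $2L$ cells. Call a cell \emph{large} if its measure is at least $\beta$, and \emph{small} otherwise. We distinguish two cases.

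\medskip

\emph{Case 1: the large cells have total measure at least $\delta/2$.} By Lemma \ref{lem:coordinates} we can successively choose points $y_0,\ldots,y_k$ in large cells, with $y_i$ at distance more than $w$ from some hyperplane through $y_0,\ldots,y_{i-1}$. These points are the vertices of a simplex in the unit ball of volume at least $w^k/k!$. Its barycentric coordinates $b_0,\ldots,b_k$ are therefore affine functions with gradients $O(1)$. On the cell containing $y_i$ we have $b_i=1+O(\eta)$, and $b_{i'}=O(\eta)$ for $i'\neq i$.

Let $X_i$ be the set of $p\in\cP$ with $\bj(p)$ in the cell of $y_i$, and take $E_i=b_i^{d_0}$. Since $\eta^{d_0}\leq L^{-2}$, the $R=k+1$ sets $X_i$ are separated in degree $d_0$, and each has measure at least $\beta$. The integer
\begin{align*}
h=\left\lfloor\frac{\varepsilon\cL}{3\log(6d_0)}\right\rfloor\geq\frac{\varepsilon\cL}{4\log(6d_0)}
\end{align*}
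satisfies \eqref{eq:budget} with $d=d_0$. But $(R/4)^h\geq(6d_0)^{8h/\varepsilon}\geq L^2$, contrary to Proposition \ref{prop:key}.

\medskip

\emph{Case 2: the small cells have total measure at least $\delta/2$.} Index the cubes by $\mathbb{Z}^k$ in the natural way, and split them into residue classes modulo $k+2$. The small cells of some class have total measure at least $L^{-\varepsilon/5}$, and we keep only these. Points in two different cells are now at distance at least $(k+1)\eta$, whereas each cell has diameter at most $\sqrt k\,\eta$. Collect the cells greedily into groups of measure between $\beta$ and $2\beta$. The number of groups is
\begin{align*}
R\geq\frac{L^{-\varepsilon/5}-\beta}{2\beta}\geq4L^{\varepsilon/4}.
\end{align*}
Let $X_g$ be the set of $p\in\cP$ with $\bj(p)$ in a cell of the $g$th group, and let $S_g$ consist of one point from each cell of that group. With $D=\lceil24\cL/\eta^2\rceil$, define
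\begin{align*}
E_g(y):=\sum_{z\in S_g}\left(1-\frac{|y-z|^2}{8}\right)^D.
\end{align*}
Every term is positive on the unit ball. If $y$ lies in the same cell as $z$, and $z'$ lies in another of our cells, then $|y-z'|^2-|y-z|^2\geq\eta^2$, and so
\begin{align*}
\left(\frac{1-|y-z'|^2/8}{1-|y-z|^2/8}\right)^D\leq\left(1-\frac{\eta^2}8\right)^D\leq L^{-3}.
\end{align*}
As there are at most $2L$ cells, the sets $X_g$ are separated in degree $d=2D$. We have $6d\leq L^{3\sigma}$. Taking $h=\lceil5/\varepsilon\rceil\leq6/\varepsilon$, we find that $(6d)^h\leq L^{3\varepsilon/10}$, so \eqref{eq:budget} holds. But $(R/4)^h\geq L^{5/4}$, again contrary to Proposition \ref{prop:key}.

\medskip

Both cases are impossible, and Proposition \ref{prop:bounded} follows.

\section{Further questions}\label{sec:future}

We end with three problems which our arguments leave open.

\begin{enumerate}
\item The main problem is to prove $N(t)=(\log t)^{o(1)}$ for all $t$. The essential use of large prime powers is in the last step of Lemma \ref{lem:transfer}, where we conclude that a multiple of $q_p$ of size $L^{O(s)}$ is zero. If $t$ is, for instance, a squarefree number with no prime factor above $L^2$, then this step fails for the degrees we need.

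\item Alternatively, one could try to show that the hypothesis of Theorem \ref{thm:main} is automatic in the range that matters. It cannot be automatic for bounded $m$, as one sees by taking $n$ to be a product of the first several primes. Is it true that $\omega(t)=o(\log t/\log\log t)$ when $t=\binom nm$ and $m$ lies between two fixed positive powers of $\log n$?

\item Suppose that $\omega(t)\leq(\log t)^{1-\varepsilon}$. Theorem \ref{thm:bounded} leaves the solutions with $m<(\log t)^\varepsilon$, for which we have only \eqref{eq:subpower}. Lemma \ref{lem:transfer} requires the degree to be smaller than $m$, and this limits the number of times the rank can be made to grow. It would be interesting to replace \eqref{eq:subpower} by a power of $\log\log t$.
\end{enumerate}

\begin{thebibliography}{MRSTT22}

\bibitem[AEH74]{AEH1974}
H.~L. Abbott, P.~Erd\H{o}s, and D.~Hanson, \emph{On the number of times an integer occurs as a binomial coefficient}, Amer. Math. Monthly \textbf{81} (1974), 256--261.

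\bibitem[Alo09]{Alo2009}
N.~Alon, \emph{Perturbed identity matrices have high rank: proof and applications}, Combin. Probab. Comput. \textbf{18} (2009), 3--15.

\bibitem[BST99]{BST1999}
F.~Beukers, T.~N. Shorey, and R.~Tijdeman, \emph{Irreducibility of polynomials and arithmetic progressions with equal products of terms}, Number theory in progress, Vol.~1, de Gruyter, Berlin, 1999, pp.~11--26.

\bibitem[BP89]{BP1989}
E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem[CKR05]{CKR2005}
G.~C\u{a}linescu, H.~Karloff, and Y.~Rabani, \emph{Approximation algorithms for the $0$-extension problem}, SIAM J. Comput. \textbf{34} (2005), 358--372.

\bibitem[CH13]{CH2013}
H.~Cohn and N.~Heninger, \emph{Approximate common divisors via lattices}, ANTS X, Open Book Ser., vol.~1, Math. Sci. Publ., Berkeley, 2013, pp.~271--293.

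\bibitem[Cop97]{Cop1997}
D.~Coppersmith, \emph{Small solutions to polynomial equations, and low exponent RSA vulnerabilities}, J. Cryptology \textbf{10} (1997), 233--260.

\bibitem[Joh62]{Joh1962}
S.~M. Johnson, \emph{A new upper bound for error-correcting codes}, IRE Trans. Inform. Theory \textbf{8} (1962), 203--207.

\bibitem[Kan04]{Kan2004}
D.~M. Kane, \emph{New bounds on the number of representations of $t$ as a binomial coefficient}, Integers \textbf{4} (2004), A7.

\bibitem[Kan07]{Kan2007}
D.~M. Kane, \emph{Improved bounds on the number of ways of expressing $t$ as a binomial coefficient}, Integers \textbf{7} (2007), A53.

\bibitem[KS94]{KS1994}
S.~V. Konyagin and T.~Steger, \emph{On polynomial congruences}, Math. Notes \textbf{55} (1994), 596--600.

\bibitem[LS26]{LS2026}
A.~Leshem and E.~Sayag, \emph{On the density of repeated entries in Pascal's triangle}, preprint (2026), arXiv:2611.34736.

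\bibitem[Lin68]{Lin1968}
D.~A. Lind, \emph{The quadratic field $\mathbb{Q}(\sqrt5)$ and a certain Diophantine equation}, Fibonacci Quart. \textbf{6} (1968), 86--93.

\bibitem[MRSTT22]{MRSTT2022}
K.~Matom\"aki, M.~Radziwi\l\l, X.~Shao, T.~Tao, and J.~Ter\"av\"ainen, \emph{Singmaster's conjecture in the interior of Pascal's triangle}, Q. J. Math. \textbf{73} (2022), 1137--1177.

\bibitem[Sin71]{Sin1971}
D.~Singmaster, \emph{How often does an integer occur as a binomial coefficient?}, Amer. Math. Monthly \textbf{78} (1971), 385--386.

\bibitem[Sin75]{Sin1975}
D.~Singmaster, \emph{Repeated binomial coefficients and Fibonacci numbers}, Fibonacci Quart. \textbf{13} (1975), 295--298.

\end{thebibliography}

\end{document}
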